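\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\defn}[1]{\emph{#1}}
\DeclareMathOperator{\FCP}{FCP}

\numberwithin{equation}{section}

\title{Fully complementary partitions as colourings of a box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Schreier-Aigner's generating function for fully complementary higher dimensional partitions (FCPs). Folding the box along its middle hyperplanes turns an FCP into a monotone colouring of a box with half the side lengths. The colour of one corner then fills an entire facet, and removing this facet yields the enumeration. We also obtain a multinomial formula for the number of FCPs and a description of each FCP as an explicit union of boxes.
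\end{abstract}

\maketitle

\section{Introduction}
\label{sec: intro}

For $d\geq 1$, a \defn{$d$-dimensional partition} is a family $\pi=(\pi_{i_1,\ldots,i_d})$ of non-negative integers, indexed by $\N_{>0}^d$, which has finite support and decreases weakly in each index. The cases $d=1$ and $d=2$ are the ordinary partitions and the \defn{plane partitions}. MacMahon \cite{MacMahon16} counted the plane partitions in a box by a product formula. Stanley \cite{Stanley86} later organised their symmetries into ten classes and enumerated the \defn{self-complementary} ones, that is, those which fill the box together with a second copy placed in the opposite corner. Exact results for $d \geq 3$ are rare. The generating function proposed by MacMahon is wrong, as Atkin, Bratley, Macdonald and McKay \cite{ABMM67} found, although Amanov and Yeliussizov \cite{AY23} showed that it becomes correct when the size is replaced by another statistic.
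\medskip

Schreier-Aigner \cite{SA23} discovered a relative of self-complementarity that can be enumerated in every dimension. Place a reflected copy of $\pi$ in every second corner of a $(d+1)$-dimensional box. Then $\pi$ is a \defn{fully complementary partition} (FCP) if these $2^d$ copies tile the box; Definition~\ref{def: FCP} makes this precise. For $\n=(n_1,\ldots,n_{d+1})\in\N_{>0}^{d+1}$, let $\FCP(\n)$ be the set of FCPs in the box with side lengths $2n_1,\ldots,2n_{d+1}$. Degenerate boxes are counted as in \cite{SA23}: for $\n\in\N^{d+1}$ we set $|\FCP(\n)|=1$ if exactly one component of $\n$ is zero, and $|\FCP(\n)|=0$ if more than one is. The main result of \cite{SA23} is the following.

\begin{thm}[{\cite[Theorem 1.1]{SA23}}]
\label{thm: main}
For every $d\geq 1$ we have, with $\x^{\n}=x_1^{n_1}\cdots x_{d+1}^{n_{d+1}}$,
\begin{equation}
\label{eq: main}
\sum_{\n \in \N^{d+1}} |\FCP(\n)|\, \x^{\n} =
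\frac{\sum\limits_{i=1}^{d+1}\left(x_i^{-1}+d x_i\right)-\sum\limits_{1 \leq i, j \leq d+1}x_ix_j^{-1}}{1-\sum\limits_{i=1}^{d+1} x_i}\;
\prod_{i=1}^{d+1}\frac{x_i}{1-x_i}.
\end{equation}
\end{thm}

The proof in \cite{SA23} first translates the tiling condition into equations for the entries of $\pi$. This singles out the last direction of the box, so that two kinds of maps are needed to enlarge an FCP. Their images are shown to be disjoint by a case distinction, and to be exhaustive by a chain of inequalities between entries. To our knowledge no other proof has appeared. Subsequent work concerns the quasi symmetry classes of plane partitions from the same paper: Inoue \cite{Inoue25} solved the bijection problem posed there, and Cheng \cite{Cheng26} established factorisations of the counting polynomials that were suggested by its data.
\medskip

In this paper we prove Theorem~\ref{thm: main} by folding the box. Of the $2^{d+1}$ cells that are folded onto one another, an FCP contains only the lowest one and one of its $d+1$ mirror images in a middle hyperplane. Recording which mirror image occurs colours the folded box with $d+1$ colours, and Lemma~\ref{lem: fold} shows that a single monotonicity condition characterises these colourings. The tiling condition has then disappeared, and all directions play the same role. In Proposition~\ref{prop: peel} we sort the colourings by the colour of one corner, which gives a Pascal type recurrence.

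The recurrence itself, and the resulting correspondence with lattice paths, are due to Schreier-Aigner \cite[Proposition 2.2 and Remark 2.3]{SA23}. Our contribution is the colouring model and the derivation it allows. The monotonicity condition is also known in auction theory, where it says that the winner still wins after raising their bid while the others lower theirs; compare Mishra and Quadir \cite{MQ14}. The proof below uses no result from these or any other papers.

\section{Fully complementary partitions and colourings}
\label{sec: fcps}

\subsection{Folding a Ferrers diagram}
\label{sec: fold}

We write $[n]=\{1,\ldots,n\}$ and $B(\n)=[n_1]\times\cdots\times[n_{d+1}]$, and we compare points componentwise. A \defn{Ferrers diagram} is a finite subset of $\N_{>0}^{d+1}$ that contains, together with any point, all points of $\N_{>0}^{d+1}$ below it. As usual, a $d$-dimensional partition $\pi$ is identified with the Ferrers diagram $\{(i_1,\ldots,i_d,h): 1\leq h\leq \pi_{i_1,\ldots,i_d}\}$.

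Fix $\n\in\N_{>0}^{d+1}$. For $I\subseteq[d+1]$, let $\rho_I$ be the involution of $B(2\n)$ that replaces the coordinate $y_i$ by $2n_i+1-y_i$ for each $i\in I$. We abbreviate $\rho_{\{k\}}$ to $\rho_k$, and we call $I$ even or odd according to its size.

\begin{defi}[{\cite[Definition 2.1]{SA23}}]
\label{def: FCP}
The set $\FCP(\n)$ consists of the Ferrers diagrams $\lambda\subseteq B(2\n)$ whose copies $\rho_J(\lambda)$, for even $J\subseteq[d+1]$, \defn{tile} the box: each point of $B(2\n)$ lies in $\rho_J(\lambda)$ for exactly one even $J$.
\end{defi}

\begin{defi}
A \defn{colouring} of $B(\n)$ is a map $f:B(\n)\to[d+1]$. It is \defn{monotone} if for all $p,q\in B(\n)$ and $k\in[d+1]$
\begin{equation}
\label{eq: monotone}
f(p)=k,\quad q_k\geq p_k,\quad q_j\leq p_j \text{ for all } j\neq k
\qquad\Longrightarrow\qquad f(q)=k.
\end{equation}
With any colouring $f$ we associate the set
\[
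\lambda_f=B(\n)\cup\{\rho_{f(p)}(p): p\in B(\n)\}\subseteq B(2\n).
\]
\end{defi}

For $d=1$, a monotone colouring is a rectangle cut into two parts by a lattice path. An example with $d=2$ and $\n=(2,2,2)$ is displayed next, with the two layers of $f$ on the left and the plane partition with diagram $\lambda_f$ on the right. Rows are indexed by the first coordinate and columns by the second.
\begin{equation}
\label{eq: example}
f(\cdot,\cdot,1)=\begin{matrix}1&2\\1&1\end{matrix}
\qquad\quad
f(\cdot,\cdot,2)=\begin{matrix}3&3\\3&3\end{matrix}
\qquad\longmapsto\qquad
\begin{matrix}
3&3&1&0\\
3&3&0&0\\
1&1&0&0\\
1&0&0&0
\end{matrix}
\end{equation}
For instance, $f(1,2,1)=2$ contributes the cell $\rho_2(1,2,1)=(1,3,1)$.

\begin{lem}
\label{lem: fold}
The map $f\mapsto\lambda_f$ is a bijection from the monotone colourings of $B(\n)$ to $\FCP(\n)$.
\end{lem}

\begin{proof}
Each point of $B(2\n)$ is $\rho_I(p)$ for a unique $p\in B(\n)$ and a unique $I\subseteq[d+1]$. A subset $\lambda\subseteq B(2\n)$ is therefore described by the families $S_p=\{I:\rho_I(p)\in\lambda\}$ for $p \in B(\n)$. The point $\rho_I(p)$ lies in $\rho_J(\lambda)$ if and only if the symmetric difference $I\triangle J$ belongs to $S_p$. As $J$ runs through the even sets, $I\triangle J$ runs through the sets of the same parity as $I$. So the copies of $\lambda$ tile the box if and only if every $S_p$ consists of one even and one odd set. In particular, the copies of $\lambda_f$ tile the box for every colouring $f$, since then $S_p=\{\emptyset,\{f(p)\}\}$.

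If $\lambda\in\FCP(\n)$, then $S_p$ is closed under taking subsets, because $I\subseteq I'$ implies $\rho_I(p)\leq\rho_{I'}(p)$. Having two members, $S_p$ equals $\{\emptyset,\{k\}\}$ for some $k$. Hence $\lambda=\lambda_f$ for a unique colouring $f$.

It remains to decide when $\lambda_f$ is a Ferrers diagram. Points below a point of $B(\n)$ are again in $B(\n)$. If $f(p)=k$, the points below $\rho_k(p)$ and outside $B(\n)$ are the $\rho_k(q)$ with $q\in B(\n)$, $q_k\geq p_k$ and $q_j\leq p_j$ for all $j\neq k$. Such a point is in $\lambda_f$ if and only if $f(q)=k$. This is condition \eqref{eq: monotone}.
\end{proof}

\subsection{The generating function}
\label{sec: gen fct}

For $\n\in\N^{d+1}$, let $a(\n)$ be the number of monotone colourings of $B(\n)$. If a component of $\n$ is zero, the box is empty and $a(\n)=1$. We write $e_1,\ldots,e_{d+1}$ for the unit vectors.

\begin{prop}
\label{prop: peel}
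Let $\n\in\N_{>0}^{d+1}$ and $k\in[d+1]$. Restriction is a bijection from the monotone colourings $f$ of $B(\n)$ with $f(\n)=k$ to the monotone colourings of $B(\n-e_k)$. Consequently,
\begin{equation}
\label{eq: pascal}
a(\n)=\sum_{k=1}^{d+1}a(\n-e_k).
\end{equation}
\end{prop}

\begin{proof}
The complement of $B(\n-e_k)$ in $B(\n)$ is the facet $F=\{p\in B(\n):p_k=n_k\}$. If $f$ is monotone and $f(\n)=k$, then \eqref{eq: monotone} with $p=\n$ gives all of $F$ the colour $k$. So $f$ is determined by its restriction, and the restriction inherits \eqref{eq: monotone}.

Conversely, extend a monotone colouring of $B(\n-e_k)$ to a colouring $f$ of $B(\n)$ by giving $F$ the colour $k$. Suppose that $f(p)=l$, $q_l\geq p_l$ and $q_j\leq p_j$ for all $j\neq l$. We must show that $f(q)=l$, which holds by assumption if $p,q\notin F$. If $p\in F$, then $l=k$, so $q_k\geq p_k=n_k$ and $q\in F$. If $p\notin F$ and $q\in F$, then $q_k>p_k$, which forces $l=k$. In both cases $f(q)=k=l$.
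\end{proof}

Subtracting $1$ from $a(\n)$ makes the boundary values of the recurrence vanish, and the theorem follows.

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Put
\[
s=\sum_{i=1}^{d+1}x_i,\qquad t=\sum_{i=1}^{d+1}x_i^{-1},\qquad
P=\sum_{\n\in\N_{>0}^{d+1}}\x^{\n}=\prod_{i=1}^{d+1}\frac{x_i}{1-x_i}.
\]
The numbers $b(\n)=a(\n)-1$ vanish if a component of $\n$ is zero, and otherwise satisfy $b(\n)=d+\sum_k b(\n-e_k)$ by \eqref{eq: pascal}. Their generating function $G$ thus satisfies $G=dP+sG$, and Lemma~\ref{lem: fold} gives
\begin{equation}
\label{eq: positive}
\sum_{\n\in\N_{>0}^{d+1}}|\FCP(\n)|\,\x^{\n}=P+G=P\left(1+\frac{d}{1-s}\right).
\end{equation}
The degenerate boxes in which $n_j$ is the only zero contribute $\prod_{i\neq j}\frac{x_i}{1-x_i}=P(x_j^{-1}-1)$. Adding these terms for all $j$, we find that the left-hand side of \eqref{eq: main} equals
\[
P\left(1+\frac{d}{1-s}+t-(d+1)\right)=P\cdot\frac{t+ds-st}{1-s},
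\]
which is the right-hand side.
\end{proof}

\begin{rem}
Expanding $1/(1-s)$ in \eqref{eq: positive} by the multinomial theorem gives, for $\n\in\N_{>0}^{d+1}$,
\[
|\FCP(\n)|=1+d\sum_{m_1=0}^{n_1-1}\cdots\sum_{m_{d+1}=0}^{n_{d+1}-1}
\frac{(m_1+\cdots+m_{d+1})!}{m_1!\cdots m_{d+1}!}.
\]
For example, a $(4,4,4)$-box has $1+2(1+3+6+6)=33$ FCPs.
\end{rem}

\begin{rem}
The colourings also give a non-recursive description of the FCP belonging to a lattice path. Consider the paths $\n=v_0,v_1,\ldots,v_r$ with steps $v_i=v_{i-1}-e_{k_i}$ that stop as soon as a coordinate becomes zero. Read backwards, these are the paths of \cite[Remark 2.3]{SA23}. By repeated use of Proposition~\ref{prop: peel} they are in bijection with the monotone colourings of $B(\n)$, where the colouring $f$ of a path has the value $k_i$ on $B(v_{i-1})\setminus B(v_i)$. The corresponding FCP is
\[
\lambda_f=\bigcup_{i=1}^{r}B\big(\rho_{k_i}(v_{i-1})\big),
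\]
with all reflections taken in the original box $B(2\n)$. Indeed, $f(v_{i-1})=k_i$, so the Ferrers diagram $\lambda_f$ contains the point $\rho_{k_i}(v_{i-1})$ and hence the $i$-th box. Conversely, each $p\in B(\n)$ lies in some $B(v_{i-1})\setminus B(v_i)$, and then $p\leq\rho_{k_i}(p)\leq\rho_{k_i}(v_{i-1})$.

The example \eqref{eq: example} comes from the path
\[
(2,2,2)\xrightarrow{\ 3\ }(2,2,1)\xrightarrow{\ 1\ }(1,2,1)\xrightarrow{\ 2\ }(1,1,1)\xrightarrow{\ 1\ }(0,1,1),
\]
and its diagram is $B(2,2,3)\cup B(3,2,1)\cup B(1,3,1)\cup B(4,1,1)$.
\end{rem}

\end{document}
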